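# Polylogarithmic and constant-factor algorithms for random multidimensional assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a linear-time $O(\log^2 n)$-approximation for the random three-dimensional axial assignment problem. The best previous ratio, due to Frieze and Sorkin, was $\exp(\log^{1/2+\delta}n)$. In every dimension $D\ge4$ we reduce the cost attainable in polynomial time from $n^{-1+o(1)}$ to $n^{-(D-1)/2}\operatorname{polylog}n$. For the three-dimensional planar problem we give a constant-factor approximation, where the previous ratio was $O(\log n)$.

## 1. Introduction

Fix $D\ge3$ and disjoint $n$-sets $V_1,\dots,V_D$, called *parts*. A *cell* consists of one vertex from each part. The cells have independent $\mathrm{Exp}(1)$ costs $M_e$.

An *axial assignment* is a perfect matching, that is, a partition of the vertices into cells. For $D=3$, a *planar assignment* is a decomposition of the edges of $K_{n,n,n}$ into triangles, or equivalently a Latin square. In both problems we minimize the total cost of the chosen cells.

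### Previous results

Frankston, Kahn, Narayanan and Park [5] proved that the axial optimum is $\Theta(n^{2-D})$. Their general theorem, combined with the spread distributions of Jain and Pham [9] and Keevash [12], shows that the planar optimum for $D=3$ is $\Theta(n)$. These proofs do not give efficient algorithms.

The best algorithmic guarantees I know of are those of Frieze and Sorkin [7]; see also [6].

* **Axial, $D=3$.** For fixed $\varepsilon<1/2$ and $d\le\varepsilon\log_2\log n$, they obtain cost $O(2^{4d}n^{-1+1/(2^{d+1}-1)}\log n)$ in time $O(n^3)$. This gives ratio $\exp(\log^{1/2+\delta}n)$ for any fixed $\delta>0$.
* **Axial, $D\ge4$.** Their algorithm, applied to the cells $(i,j,k,\dots,k)$, gives cost $n^{-1+o(1)}$. They explain why their method cannot go below order $1/n$.
* **Planar, $D=3$.** They obtain cost $O(n\log n)$.

### New results

Logarithms are natural, and "w.h.p." means with probability $1-o(1)$. The notation $\tilde O$ hides a power of $\log n$ depending only on $D$.

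**Theorem 1.** For $D=3$, a randomized algorithm finds an axial assignment of expected cost at most
$$\frac{(\log n+2)^2}{n}$$
for every $n$. W.h.p. the cost is at most $(1+o(1))\log^2 n/n$. The running time is $O(n^3)$, linear in the input size, in expectation and w.h.p.

**Theorem 2.** For each fixed $D\ge4$, a randomized polynomial-time algorithm w.h.p. finds an axial assignment of cost $\tilde O(n^{-(D-1)/2})$.

Thus the approximation ratio falls from $n^{D-3+o(1)}$ to $\tilde O(n^{(D-3)/2})$.

**Theorem 3.** For $D=3$, a randomized algorithm with polynomial expected running time finds a planar assignment of cost $O(n)$, in expectation and w.h.p. This is optimal up to a constant factor.

### Conventions

Real arithmetic and sampling take unit time. Notation introduced in a section is local to it. We use two standard devices.

**Poisson extension.** By appending independent $\mathrm{Exp}(1)$ gaps, an algorithm can make $M_e$ the first point of a rate-one Poisson process $\Pi_e$. Every point of $\Pi_e$ is an upper bound for $M_e$.

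**Splitting.** Fix an integer $r$. For each cell, choose $i\in[r]$ uniformly and put $M_e^i=M_e/r$. Let each other $M_e^j$ be $M_e/r$ plus an independent $\mathrm{Exp}(1)$ variable. Then $M^1,\dots,M^r$ are independent $\mathrm{Exp}(1)$ arrays and $M_e=r\min_jM_e^j$. So a bounded number of phases can use independent arrays, at the loss of a constant factor.

## 2. Augmenting paths: proof of Theorem 1

Like Frieze and Sorkin, we grow a matching by augmentations. We replace their binary trees by paths between $V_1$ and $V_2$. Each step along a path uses one free vertex from each remaining part and releases another, so the number of choices never decreases.

The search then has exactly the law of Dijkstra's algorithm on a complete graph with exponential lengths (compare [10]). Reusing costs through memorylessness is in the spirit of Coppersmith and Sorkin [2]. We work with general $D\ge3$, for use in Section 3.

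### 2.1 The algorithm

Every cell has a *meter*, initially zero and never reset. While a cell $e$ is *running*, its meter increases at unit speed. The cell *rings* when its meter reaches a point of $\Pi_e$. At that moment $M_e$ is at most the meter reading.

Start with the empty matching and perform searches $k=n,n-1,\dots,1$. Search $k$ begins with a matching $\mu$ leaving $k$ vertices free in each part. Let $a_0$ be the first free vertex of $V_1$. Declare $a_0$ *reached*, put $\mu_{a_0}=\mu$, and declare all of $V_2$ *unvisited*.

The running cells are the cells $(a,b,c_3,\dots,c_D)$ such that $a$ is reached, $b$ is unvisited, and $c_3,\dots,c_D$ are free in $\mu_a$. When such a cell $e$ rings, mark $b$ visited and do the following.

* If $b$ is free in $\mu$, end the search with the matching $\mu_a+e$.
* Otherwise let $f\in\mu$ contain $b$, and let $a'$ be its vertex in $V_1$. Declare $a'$ reached, with parent $a$, and put $\mu_{a'}=\mu_a-f+e$.

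By induction, each $\mu_a$ is a matching of size $n-k$ with three properties. In $V_1$ it covers $a_0$ and the vertices covered by $\mu$, except for $a$. In $V_2$ it covers the same vertices as $\mu$. It contains every cell of $\mu$ whose $V_2$-vertex is unvisited.

Hence both operations are valid, and each search enlarges the matching by one.

### 2.2 The law of a search

Condition on the history $\mathcal F_k$ before search $k$. When $j$ vertices are reached, exactly $j(n-j+1)k^{D-2}$ cells are running. By memorylessness they ring independently at rate one. The search is therefore described by three independent objects:

1. a uniformly random order in which $V_2$ is visited;
2. independent holding times $\xi_j$, exponential with rate $j(n-j+1)k^{D-2}$;
3. for each $j$, an independent uniform choice of which of the $j$ reached vertices produces the $j$th ring.

The search ends at ring $J$, where $J$ is the position of the first free vertex in the order. We have
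$$
\mathbb EJ=\frac{n+1}{k+1}\le\frac nk,\qquad
\mathbb P(J=j)=\mathbb P(J\ge j)\frac{k}{n-j+1}\le\frac kn .
$$
The last inequality holds because the $j$th vertex in the order is free with probability $k/n$. Splitting at $j=n/k$ gives $\mathbb E(1/J)\le (k/n)(2+\log(n/k))$.

Let $\tau_k=\sum_{j\le J}\xi_j$ be the duration of the search, and let $\sigma_k=\sum_{j\le J}j\xi_j$. The formula for $\mathbb P(J=j)$ gives
$$
\mathbb E\tau_k=k^{1-D}\,\mathbb E\frac1J\le\frac{2+\log(n/k)}{nk^{D-2}}. \tag{1}
$$
While $j$ vertices are reached, $\sigma_k$ accumulates at speed $j$ and the search ends at rate $jk^{D-1}$. So $\sigma_k$ is exponential with mean $k^{1-D}$. The law of $(J,\tau_k,\sigma_k)$ does not depend on $\mathcal F_k$, so these triples are independent for different searches.

Let $a_0,a_1,\dots,a_\ell$ be the tree path from the root to the vertex producing the last ring. Given $J$, trace this path backwards. The $i$th reached vertex, for $2\le i\le J$, lies on it with probability $1/i$, independently for different $i$. Consequently
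$$
\mathbb E\ell\le\mathbb E\log J\le\log(n/k),\qquad \mathbb E\ell^2=O(\log^2 n). \tag{2}
$$
Given $\mathcal F_k$ and $\ell$, each of $a_1,\dots,a_\ell$ is uniform among the $n-k$ matched vertices of $V_1$.

### 2.3 Expected cost

Let $T_k(a)$ be the total time for which $a\in V_1$ was a reached vertex before search $k$. It bounds the meter of every cell containing $a$ at the start of that search. It vanishes for free vertices, including $a_0$. Also $\sum_aT_k(a)=\sum_{i>k}\sigma_i$, so
$$
\mathbb E\sum_aT_k(a)=\sum_{i=k+1}^n i^{1-D}\le k^{3-D}\Big(\frac1k-\frac1n\Big)=\frac{n-k}{nk^{D-2}}. \tag{3}
$$

The new cell at $a_i$ costs at most $T_k(a_i)$ plus the time between reaching $a_i$ and the ring of that cell. These time intervals add up to $\tau_k$. Search $k$ therefore increases the cost by at most $\tau_k+W_k$, where
$$W_k=\sum_{i=1}^{\ell}T_k(a_i).$$
We have $W_n=0$. For $k<n$, (2) gives
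$$
\mathbb E(W_k\mid\mathcal F_k)\le Y_k:=\frac{\log(n/k)}{n-k}\sum_{i>k}\sigma_i .
$$
Put $Y_n=0$. By (1) and (3),
$$
\mathbb E(\tau_k+W_k)\le\mathbb E(\tau_k+Y_k)\le\frac{2+2\log(n/k)}{nk^{D-2}}. \tag{4}
$$
For $D=3$, the sum of the right side over $k$ is at most
$$
\frac1n\left(2+2\log n+\int_1^n\frac{2+2\log(n/x)}x\,dx\right)\le\frac{(\log n+2)^2}{n}.
$$

### 2.4 Concentration for $D=3$

The total cost is at most
$$
\sum_k\tau_k+\sum_kY_k+\sum_k\big(W_k-\mathbb E(W_k\mid\mathcal F_k)\big). \tag{5}
$$
We bound the variance of each sum.

First, $\|\tau_k\|_2\le\sum_{j=1}^n\|\xi_j\|_2=O(\log n/(nk))$. By independence, the first sum has variance $O(\log^2n/n^2)$.

Second, concavity gives $\log(n/k)/(n-k)\le\log n/(n-1)$. So the second sum is $\sum_i c_i\sigma_i$ with deterministic $c_i=O(i\log n/n)$. Since $\operatorname{Var}\sigma_i=i^{-4}$, its variance is also $O(\log^2n/n^2)$.

For the third sum, put $Q_k=\mathbb E\sum_aT_k(a)^2$. Search $i$ increases $T_i(a)$ by amounts $t(a)\le\tau_i$ whose sum is $\sigma_i$. By symmetry, $\mathbb E(t(a)\mid\mathcal F_i)\le i^{-2}/(n-i)$ for every matched $a$. Using (3) and Cauchy–Schwarz,
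$$
Q_{i-1}-Q_i\le\mathbb E(\tau_i\sigma_i)+\frac{2}{ni^3}=O\Big(\frac{\log n}{ni^3}\Big).
$$
Since $Q_n=0$, summing as in (3) gives $Q_k=O((n-k)\log n/(nk)^2)$. Another application of Cauchy–Schwarz gives
$$
\mathbb EW_k^2\le\mathbb E\ell^2\cdot\frac{Q_k}{n-k}=O\Big(\frac{\log^3n}{n^2k^2}\Big).
$$
The third sum consists of martingale differences, so its variance is $O(\log^3n/n^2)$. Chebyshev's inequality now shows that (5) is at most $(1+o(1))\log^2n/n$ w.h.p.

### 2.5 Running time

Store for each cell the distance from its meter to its next Poisson point. When $a$ is reached, construct $\mu_a$, scan its running cells, and update the earliest scheduled ring at each unvisited $b$. A second scan updates the meters when the search ends.

Search $k$ thus takes time $O(nk^{D-2}J)$, and the expected total is $O(n^D)$. For $D=3$ the variables $nkJ$ are independent. Each has variance $O(n^4)$, because $J$ is dominated by a geometric variable of mean $n/k$. Hence the time is also $O(n^3)$ w.h.p. This proves Theorem 1. ∎

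## 3. Higher dimensions: proof of Theorem 2

Let $D\ge4$. By (4), stopping the preceding algorithm with about $\sqrt n$ free vertices gives the desired cost. We cover the remaining vertices using a structure built in advance.

This is the absorbing method of Rödl, Ruciński and Szemerédi [15], with a template in the style of Montgomery [14]. Ferber and Kwan [4] used sparse absorbers at density $n^{-D/2+\varepsilon}$. Taking all $n$ cells at that cost scale would give only $n^{1-D/2+\varepsilon}$. Our gain comes from combining Section 2 with a *funnel*, which routes arbitrary leftover vertices into an absorber of size $\tilde O(\sqrt n)$.

Let $h$ be the least integer with $2^{2^h}\ge n^{1/5}$, and put
$$
s=\Big\lceil\frac{\sqrt n}{\log^3n}\Big\rceil,\quad s_j=2^{2^j}s,\quad Q=D^{2h+2},\quad r=\lceil\log_2n\rceil,\quad k=\Big\lfloor\frac{s}{DrQ^2}\Big\rfloor .
$$
Then $h=O(\log\log n)$, $s_h\le n^{9/10}$ and $s/k=\tilde O(1)$. Also put
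$$K=k(D-1)^{2h+1}\le s,\qquad \rho=\frac1{ns^{D-2}}=\tilde O(n^{-D/2}).$$
Split the costs into five independent arrays.

### 3.1 The core

**Lemma 4.** There is an explicit $D$-partite $D$-uniform hypergraph $H$, with maximum degree at most $3$ and $O(s\log n)$ vertices and edges, with the following property. It has a set $S^0$ of $s_0$ vertices per part such that $H-X$ has an efficiently computable perfect matching whenever $X\subseteq S^0$ has exactly $K$ vertices per part.

*Proof.* We use the classical packing route in a butterfly-type network [13]. Put $L=\lceil\log_2s_0\rceil$. In part $i$, take vertices $u_i(\ell,x)$ for $0\le\ell\le L$ and $x\in[s_0]$. Those with $\ell=0$ form $S^0$.

Give each $u_i(\ell,x)$ with $\ell\ge1$ a private set of $D-1$ vertices, one in each other part. This set forms an edge with each of
$$u_i(\ell,x),\qquad u_i(\ell-1,x),\qquad u_i(\ell-1,x+2^{\ell-1}),$$
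omitting the last if it does not exist. Add the *final edges* $\{u_1(L,x),\dots,u_D(L,x)\}$ for $x\le s_0-K$.

Given $X$ and $i$, let $x_1<\dots<x_{s_0-K}$ be the positions of $S^0\setminus X$ in part $i$. Define the $j$th path by
$$x_j(\ell)=j+2^\ell\lfloor(x_j-j)/2^\ell\rfloor .$$
It runs from $x_j$ to $j$, and $x_j(\ell-1)-x_j(\ell)\in\{0,2^{\ell-1}\}$. Since $x_j-j$ is nondecreasing in $j$, the paths are disjoint.

Match the private set of each path vertex to that vertex's predecessor on the path. Match every other private set to its own vertex. Together with the final edges, this is a perfect matching of $H-X$. ∎

Place $H$ in $V_1\cup\dots\cup V_D$ without looking at the costs. Its edges will typically be expensive, so we simulate them.

**Lemma 5.** W.h.p. we can find, in polynomial time, pairwise disjoint sets $Z_e$ ($e\in H$) of size $O(\log n)$ outside $V(H)$, together with perfect matchings of both $Z_e$ and $Z_e\cup e$ whose cells each cost $\tilde O(n^{-D/2})$.

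*Proof.* Let $t=\lceil\log n\rceil$. Let $\Gamma$ be the bipartite graph with *nodes* $x_i,y_i$ ($i\in\mathbb Z_t$) and *links* $x_iy_{i+c}$ labelled $c\in[D]$. It is connected, $D$-regular and vertex-transitive. By Mader's theorem such a graph is $D$-edge-connected [8, §3.3]. Thus $\partial(T)\ge D$ for every nonempty proper set $T$ of nodes, where $\partial(T)$ counts the links leaving $T$. Call the links at $x_0$ *root links*.

Colour the edges of $H$ with $2D+1$ colours so that edges of the same colour are disjoint. For each colour and each non-root link, of label $c$ say, reserve a class of $N=\lfloor n/(3Dt)\rfloor$ vertices in $V_c\setminus V(H)$. Choose all classes disjoint.

An *embedding for $e$* sends the root link labelled $c$ to the vertex of $e$ in $V_c$. It sends each other link into its class for the colour of $e$. Every node other than $x_0$ then defines a cell, consisting of the images of its links. A cell determines its node, through the classes it meets.

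Let $Z_e$ be the image of the non-root links. The cells at the nodes $x_i\ne x_0$ partition $Z_e$. The cells at the nodes $y_i$ partition $Z_e\cup e$.

*Existence.* Put $\lambda=t^3$ and $p=\lambda N^{-D/2}$. Call a cell *light* if its cost is at most $-\log(1-p)=\tilde O(n^{-D/2})$, an event of probability $p$. Let $\Lambda_e$ count the embeddings with all cells light. For large $n$ its mean satisfies
$$\nu=N^{D(t-1)}p^{2t-1}=\lambda^{2t-1}N^{-D/2}\ge t^2 .$$

For a set $T$ of nodes not containing $x_0$, the number of non-root links meeting $T$ is
$$v(T)=\tfrac12\big(D|T|+\partial(T\cup\{x_0\})-D\big).$$
So $v(T)\ge D|T|/2$ unless $T$ contains all $2t-1$ nodes other than $x_0$.

Let $\bar\Delta$ be the expected number of ordered pairs of light embeddings that share a cell, including equal pairs. Classifying pairs by the set $T$ of nodes where their cells agree gives
$$
\frac{\bar\Delta}{\nu^2}\le\sum_{T\neq\emptyset}N^{-v(T)}p^{-|T|}\le(1+1/\lambda)^{2t}-1+\frac1\nu=O(t^{-2}).
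$$
Janson's inequality [11, Theorem 2.14] states that $\mathbb P(\Lambda_e\le\nu/2)\le\exp(-\nu^2/(8\bar\Delta))$. This is $e^{-\Omega(\log^2n)}$, so w.h.p. $\Lambda_e>\nu/2$ for every $e$.

*Sampling.* Independently for each $e$, choose a uniformly random light embedding. In the node order $x_0,y_0,x_1,y_1,\dots$, only $O(D^2)$ links leave any initial segment. Dynamic programming over the images of these links therefore counts and samples light embeddings in time $n^{O(D^2)}$.

*Disjointness.* We need only consider distinct $e,e'$ of the same colour. Count the pairs of light embeddings for $e$ and $e'$ that agree on a non-root link. Pairs with no common cell contribute at most $\nu^2Dt/N$ in expectation.

Suppose instead that the cells agree exactly on $T\ne\emptyset$. Since $e\cap e'=\emptyset$, no node of $T$ is adjacent to $x_0$. Hence
$$v(T)=\tfrac12\big(D|T|+\partial(T)\big)\ge \tfrac12D(|T|+1).$$
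All such pairs contribute at most $\nu^2N^{-D/2}\sum_{T\ne\emptyset}\lambda^{-|T|}\le\nu^2/N$.

So the probability that $\Lambda_e,\Lambda_{e'}>\nu/2$ and $Z_e\cap Z_{e'}\ne\emptyset$ is $O(t/N)=O(\log^2n/n)$. There are only $O(n/\log^4n)$ pairs $e,e'$, and the union bound finishes the proof. ∎

Apply Lemma 5 to the first array, and put $Z^0=V(H)\cup\bigcup_eZ_e$. Given a perfect matching of $H-X$, use the matching of $Z_e\cup e$ for each of its edges, and the matching of $Z_e$ for every other edge of $H$. This gives the following.

**Core property.** If $X\subseteq S^0$ has $K$ vertices per part, we can find a perfect matching of $Z^0\setminus X$ of cost $\tilde O(n^{-(D-1)/2})$.

### 3.2 The funnel

For $j=1,\dots,h$ we construct sets $B^j$ and $S^j$. A vertex is *unused* if it lies neither in $Z^0$ nor in one of these sets as constructed so far. Each part always has $n-o(n)$ unused vertices.

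1. For each unused $v$, let $g_v$ be the cheapest cell in the second array consisting of $v$ and $D-1$ vertices of $S^{j-1}$. From each part, put into $B^j$ the $Ds_j$ vertices with cheapest $g_v$. Retain $g_v$ only for these vertices.
2. For each part $V_i$ in turn, repeat the following $s_j$ times. In the third array, choose the cheapest cell consisting of an unused $u\in V_i$ and $D-1$ vertices of $B^j$ that are in no cell chosen earlier in this step. Call it $f_u$, and put $u$ into $S^j$.

Step 2 takes $(D-1)s_j$ vertices from each part of $B^j$, so at least $s_j$ always remain available.

The families of cells examined in step 1 are disjoint for different $(j,v)$. Those examined in step 2 are disjoint for different $(j,i)$. Each family therefore has fresh costs.

In step 1, the gaps between successive selected costs in one part are exponential with rate at least $ns_{j-1}^{D-1}/2$. Since $s_j=s_{j-1}^2/s$, the largest selected cost has expectation at most
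$$\frac{2Ds_j}{ns_{j-1}^{D-1}}\le 2D\rho .$$
Apply Markov's inequality for each of the $Dh$ choices of part and level. W.h.p. every retained $g_v$ costs at most $\rho\log n$.

In step 2, for fixed $(j,i)$, the candidate family only shrinks and always has at least $ns_j^{D-1}/2$ cells. By memorylessness, each $f_u$ has expected cost at most $2/(ns_j^{D-2})$. As $D\ge4$, the expected cost of all the cells $f_u$ is at most
$$\sum_j\frac{2D}{ns_j^{D-3}}=O(s\rho).$$

The construction uses the costs of the cells $g_v$, but not their locations. Condition on everything except these locations. Then, for $v\in B^j$, the vertices of $g_v\setminus\{v\}$ are uniform in their respective parts of $S^{j-1}$, and all these choices are independent.

### 3.3 Completing the matching

The set $Z=Z^0\cup\bigcup_uf_u$ has size $o(n)$ and meets all parts equally. Run the algorithm of Section 2 outside $Z$, on the fourth array, until $k$ vertices per part remain free. By (4), its expected cost is $O(\log n/(nk^{D-3}))=\tilde O(s\rho)$.

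For each free vertex $x$, consider the cells consisting of $x$ and $D-1$ vertices of $S^h$. Superpose their Poisson processes from the fifth array and take the first $r$ points. This gives $r$ independent uniform *trial cells*. The largest of their costs has expectation at most $r/s_h^{D-1}\le r\rho$, because $(s_h/s)^{D-1}\ge n^{3/5}\ge n/s$.

A trial first *requests* the $D-1$ vertices of its cell that lie in $S^h$. Whenever a vertex $u\in S^j$ with $j\ge1$ is requested, the trial also requests every vertex of $g_v\setminus\{v\}$, for every $v\in f_u\setminus\{u\}$.

Reveal the requests one at a time. A trial fails, and stops, as soon as it requests a vertex that was previously requested in any trial. For each $x$, perform trials until one succeeds.

A trial makes at most $Q$ requests, so there are at most $DkrQ$ requests in all. No $g_v$ is inspected twice. Each request is therefore conditionally uniform on a set of size at least $2s$, and a trial fails with conditional probability at most
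$$Q\cdot\frac{DkrQ}{2s}\le\frac12 .$$
With probability at least $1-Dk2^{-r}=1-o(1)$, every $x$ has a successful trial.

Add the successful trial cells to the matching. Then consider each $u\in S^1\cup\dots\cup S^h$. If $u$ was requested in a successful trial, add the cells $g_v$ for $v\in f_u\setminus\{u\}$. Otherwise add $f_u$.

The result is a matching covering everything outside $Z^0$, together with a set $X\subseteq S^0$. The successful trials request $(D-1)k$ vertices per part at level $h$. This number is multiplied by $(D-1)^2$ at each lower level. Hence $X$ has exactly $K$ vertices per part, and the core property completes the matching.

We used at most $DkQ\le s$ cells $g_v$ and $Dk$ trial cells. By the bounds above and Markov's inequality, the total cost is w.h.p.
$$\tilde O(s\rho)+\tilde O(n^{-(D-1)/2})=\tilde O(n^{-(D-1)/2}).$$
This proves Theorem 2. ∎

## 4. Planar assignment: proof of Theorem 3

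We use the cover-down scheme of iterative absorption [1], which Sah, Sawhney and Simkin [16] also used to construct spread Latin squares. We show that the uncovered edges can be pushed from a set of size $m$ into a set of size about $m/1000$ at cost $O(m)$.

Call a function on the edges of a complete tripartite graph *balanced* if, at every vertex, its sums towards the two other parts agree. A subgraph is balanced if its indicator function is. Removing edge-disjoint triangles preserves balance.

### 4.1 Two lemmas

**Lemma 6.** Suppose a bipartite graph has parts of size $r$, minimum degree at least $3r/4$, and independent $\mathrm{Exp}(1)$ edge costs. The minimum cost $Z$ of a perfect matching satisfies $\mathbb EZ\le8$ and $\mathbb EZ^2=O(1)$.

*Proof.* We use the following theorem of Dyer, Frieze and McDiarmid [3]. If a linear program $\min\{c^Tx:Ax=b,\ x\ge0\}$ has $m$ equations, independent $\mathrm{Exp}(1)$ costs and a fixed feasible point $y$, then its expected optimum is at most $m\max_jy_j$.

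By Hall's theorem, we can repeatedly remove perfect matchings while the minimum degree is at least $r/2$. This gives at least $r/4$ disjoint perfect matchings. Their average is a fractional perfect matching with entries at most $4/r$. The bipartite matching polytope is integral and is defined by $2r$ equations, so $\mathbb EZ\le8$.

Splitting into $t$ arrays and applying Markov's inequality to each gives $\mathbb P(Z>16t)\le2^{-t}$ for every positive integer $t$. ∎

**Lemma 7.** For each $\gamma>0$ there is a constant $K$ with the following property. Let $G$ be a balanced tripartite graph with parts of size $m$, in which each vertex misses at most $m/100$ vertices of each other part. With probability $1-o(1)$ as $m\to\infty$, uniformly in $G$, a polynomial-time algorithm finds edge-disjoint triangles of $G$ whose removal leaves maximum degree at most $\gamma m$. The algorithm uses only the Poisson points in $[0,2K/m]$, and every chosen triangle has such a point.

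*Proof.* We first find a fractional decomposition and then round it greedily.

*Fractional decomposition.* For a weighting $w$ of triangles, let $\partial w(e)$ be the total weight of the triangles containing the edge $e$. The function $\partial w$ is always balanced.

Let $g$ be a balanced function on the edges of $K_{m,m,m}$. Write $g(v)$ for its average over the edges at $v$, and $\bar g$ for its overall average. By balance, $\bar g$ is also its average between any two parts. Define
$$
Lg(abc)=\frac1m\big(g(ab)+g(ac)+g(bc)-g(a)-g(b)-g(c)+\bar g\big).
$$
Summing over one vertex shows that $\partial Lg=g$. Also $\|Lg\|_\infty\le7\|g\|_\infty/m$.

Let $L'g$ be the restriction of $Lg$ to the triangles of $G$. An edge of $G$ lies in at most $m/50$ triangles not contained in $G$. So if $g$ is supported on $G$, then $g-\partial L'g$ is balanced, is supported on $G$, and has norm at most $0.14\|g\|_\infty$.

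Let $w_0$ equal $1/m$ on the triangles of $G$. Put $g_0=1_G-\partial w_0$, so that $\|g_0\|_\infty\le0.02$, and put $g_{j+1}=g_j-\partial L'g_j$. Then $w=w_0+\sum_jL'g_j$ satisfies
$$\partial w=1_G,\qquad 0<w\le2/m\ \text{ on the triangles of }G.$$
Nonnegative weights with $\partial w=1_G$ and $w\le 2/m$ can therefore be found by linear programming.

*Rounding.* Let each triangle $x$ with $w(x)>0$ *arrive* at the times $\Pi_x/w(x)$. Up to time $K$, accept an arriving triangle if its three edges are uncovered. We analyse this by Spencer's branching process method [17].

A *query* $(e,t)$ asks whether $e$ is uncovered just before time $t$. To answer it, reveal the earlier arrivals of triangles containing $e$. For each arrival, at time $t'$ say, query its other two edges at time $t'$. The answer to $(e,t)$ is yes exactly when no arrival receives two yes answers.

In the *ideal process*, every query has its own independent rate-one arrival process. Starting from time $K$, the expected number of queries is $e^{2K}$. The probability $u(t)$ of a yes answer satisfies $u(t)=\exp(-\int_0^tu^2)$, so $u(t)=(1+2t)^{-1/2}$. Put $\varepsilon=\gamma/12$, choose $K$ with $u(K)\le\varepsilon$, and let $B=e^{2K}/\varepsilon$.

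Fix a vertex $v$ and sample $r=\lceil\sqrt m\rceil$ independent uniform edges at $v$. Explore their queries at time $K$, one exploration after another. Reveal arrivals one at a time, and mark an edge *seen* as soon as a query for it is created. Abandon an exploration if it creates more than $B$ queries, or creates a query for an edge already seen. Only $O(rB)$ edges are ever seen, so a sampled edge is already seen with probability $o(1)$.

Consider a query $(e,t)$ in an exploration that has not been abandoned. No arrival through $e$ before $t$ has been revealed, since $e$ has been seen only once. Two edges lie in at most one triangle. Hence the triangles containing both $e$ and another seen edge have total rate $O(rB/m)=o(1)$. All other triangles through $e$ are unexamined, and their total rate is $1-o(1)$.

So, conditionally on the earlier explorations, the present one can be coupled with the ideal process for $B$ queries, with error probability $o(1)$. The ideal process exceeds $B$ queries with probability at most $\varepsilon$. The exploration therefore certifies that its initial edge is covered with conditional probability at least $1-3\varepsilon$.

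Let $\phi$ be the fraction of edges at $v$ left uncovered. We have shown that $\mathbb E\phi^r\le(3\varepsilon)^r$, so $\mathbb P(\phi>6\varepsilon)\le2^{-r}$. Degrees are at most $2m$, and a union bound over the $3m$ vertices finishes the proof. ∎

### 4.2 One stage

Fix $q=10^7$, then a sufficiently small $\gamma>0$, and then a sufficiently large constant $m_0$. Split the costs into five independent arrays: one for each of the four steps below, and one for the ending.

Put $n_0=n$. Let $a_j$ be the largest multiple of $q^2$ not exceeding $0.999n_j$, and put $n_{j+1}=n_j-a_j$. Fix nested vertex sets $U^0\supseteq U^1\supseteq\cdots$, where $U^j$ has $n_j$ vertices per part. We perform stage $j$ as long as $n_j\ge m_0$, maintaining the following invariant.

> Before stage $j$, all uncovered edges lie inside $U^j$. The covered edges inside $U^j$ form a graph on $U^j\setminus U^{j+1}$ of maximum degree at most $a_j/1000$.

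This holds for $j=0$. For stage $j$, write $A=U^j\setminus U^{j+1}$ and $I=U^{j+1}\setminus U^{j+2}$. Their parts $A_i$ and $I_i$ have sizes $a=a_j$ and $b=a_{j+1}$. Put $m=a+b$. Taking $m_0$ large makes $b/a$ as close to $1/1000$ as we wish.

**Step 1: cover the edges between $A$ and $U^{j+2}$.** Process the vertices $v\in U^{j+2}$ in turn. Consider the uncovered bipartite graph between the two parts of $A$ other than the part of $v$, and give each edge $xy$ the cost of $vxy$. Find a minimum-cost perfect matching and take the corresponding triangles.

In this step each vertex of $A$ loses at most $n_{j+2}\le a/1000$ edges to each other part of $A$. So Lemma 6 applies throughout.

**Step 2: set aside a reserve and cover almost all other edges meeting $A$.** Identify each $I_i$ with $[q]\times[q]\times[b/q^2]$. The first two coordinates give two partitions of $I_i$ into $q$ *blocks*. Assign one of these partitions to each of the two sets $A_{i'}$ with $i'\ne i$.

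Give each $v\in A_i$ a pair of blocks, one from each partition assigned to $A_i$. Use each of the $q^2$ pairs exactly $a/q^2$ times. The *reserve* consists of the edges joining each $v\in A$ to its two blocks. It is balanced, and all its edges are uncovered.

Let $G$ be the uncovered graph on $A\cup I$, with the reserve and all edges inside $I$ removed. Equivalently, $G$ is the whole uncovered graph minus the reserve and the complete tripartite graph on $U^{j+1}$. Hence $G$ is balanced. Each vertex misses at most
$$\max\{2a/1000+b/q,\ b+a/q\}\le m/100$$
vertices of each other part.

Apply Lemma 7 to successive windows of length $2K/m$ in the Poisson processes until it succeeds. If this takes $N_j$ attempts, the at most $m^2$ chosen triangles cost at most $2KN_jm$ in total. Call the remaining edges of $G$ *leftover*. There are at most $2\gamma m^2$ of them.

**Step 3: cover the leftover edges.** We give each leftover edge a set of at least $b/q^2$ candidate apexes in the third part of $I$.

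* For an edge $vv'$ inside $A$, take the intersection of the blocks of $v$ and $v'$ in that part.
* For an edge $vu$ with $v\in A$ and $u\in I$, take the block of $v$ in that part.

Process the leftover edges in turn. A candidate is *allowed* if its edges to both endpoints are uncovered and it has served as an apex fewer than $\sqrt\gamma m$ times. Take the cheapest allowed triangle.

At most $2\sqrt\gamma m$ vertices reach the apex limit. Each vertex lies in at most $\gamma m+\sqrt\gamma m+1\le2\sqrt\gamma m$ triangles of this step. So at most $6\sqrt\gamma m$ candidates are excluded, and at least $b/(2q^2)$ remain.

A candidate triangle contains only one leftover edge, so its cost has not been examined before. Each chosen cost is therefore conditionally exponential with mean $O(1/m)$.

**Step 4: cover the rest of the reserve.** Process the vertices $v\in A$ in turn. The uncovered edges at $v$ go to subsets $P,P'$ of its two blocks. By balance,
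$$|P|=|P'|\ge b/q-2\sqrt\gamma m\ge b/(2q).$$
Between these two blocks, each vertex lost at most $2\sqrt\gamma m$ edges in Step 3. It has lost at most $a/q^2$ in Step 4, because only vertices with the same pair of blocks use these edges. The total loss is at most $b/(8q)\le|P|/4$.

Thus Lemma 6 applies to the uncovered graph between $P$ and $P'$. Take the triangles formed by $v$ and a minimum-cost perfect matching of this graph.

All edges meeting $A$ are now covered. Inside $U^{j+1}$ we have covered only edges within $I$. Each vertex of $I$ is incident to at most $2\sqrt\gamma m+2a/q\le b/1000$ of them. This restores the invariant.

Every triangle examined in stage $j$ lies in $U^j$ and meets $A$, so different stages examine different triangles. Within Step 1 or Step 4, different vertices $v$ also examine different triangles. Hence all applications of Lemmas 6 and 7 use fresh costs.

### 4.3 The ending and the total cost

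When $n_j<m_0$, put $C=U^j\cap V_3$ and discard all chosen triangles meeting $C$. Every vertex of $V_3\setminus C$ still has all its edges covered, so its triangles define a perfect matching between $V_1$ and $V_2$. The uncovered graph between $V_1$ and $V_2$ is therefore $|C|$-regular.

Decompose this graph into perfect matchings by König's theorem, and assign one to each vertex of $C$. This completes a Latin square. In the fifth array, the new triangles have at most $m_0n$ independent $\mathrm{Exp}(1)$ costs.

Since $\sum_jn_j=O(n)$, Steps 1 and 4 and the ending contribute $O(n)$ terms, each with conditional first and second moments $O(1)$. In stage $j$, Step 3 contributes $O(n_j^2)$ terms, each with conditional mean $O(1/n_j)$ and conditional second moment $O(1/n_j^2)$. So the conditional means and the conditional variances both sum to $O(n)$. By Chebyshev's inequality for sums of martingale differences, these costs total $O(n)$ in expectation and w.h.p.

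For Step 2, the choice of $m_0$ ensures $\mathbb EN_j\le2$. Lemma 7 also gives $\mathbb E(N_j-1)\to0$ as $n_j\to\infty$. Hence $\mathbb E\sum_j(N_j-1)n_j=o(n)$, and Step 2 also costs $O(n)$ in expectation and w.h.p.

Finally, every Latin square costs at least $\sum_{x,y}\min_zM_{xyz}$, which is $(1+o(1))n$ w.h.p. This proves Theorem 3. ∎

## 5. What remains open

These results do not give a constant-factor algorithm for the three-dimensional axial problem, or a subpolynomial ratio for the axial problem when $D\ge4$. The planar problem in dimensions $D\ge4$ is not treated here.

## References

1. B. Barber, S. Glock, D. Kühn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, *Random Structures & Algorithms* 57 (2020).
2. D. Coppersmith and G. Sorkin, Constructive bounds and exact expectations for the random assignment problem, *Random Structures & Algorithms* 15 (1999).
3. M. Dyer, A. Frieze and C. McDiarmid, On linear programs with random costs, *Mathematical Programming* 35 (1986).
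4. A. Ferber and M. Kwan, Dirac-type theorems in random hypergraphs, arXiv:2006.04370.
5. K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, *Annals of Mathematics* 194 (2021).
6. A. Frieze, W. Pegden and T. Tkocz, On random multi-dimensional assignment problems, arXiv:1901.07167.
7. A. Frieze and G. Sorkin, Efficient algorithms for three-dimensional axial and planar random assignment problems, *Random Structures & Algorithms* 46 (2015); arXiv:1008.0390.
8. C. Godsil and G. Royle, *Algebraic Graph Theory*, Springer, 2001.
9. V. Jain and H. T. Pham, Optimal thresholds for Latin squares, Steiner triple systems, and edge colorings, arXiv:2212.06109.
10. S. Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, *Combinatorics, Probability and Computing* 8 (1999).
11. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
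12. P. Keevash, The optimal edge-colouring threshold, preprint, 2022.
13. F. T. Leighton, *Introduction to Parallel Algorithms and Architectures*, Morgan Kaufmann, 1992.
14. R. Montgomery, Spanning trees in random graphs, *Advances in Mathematics* 356 (2019).
15. V. Rödl, A. Ruciński and E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *Journal of Combinatorial Theory A* 116 (2009).
16. A. Sah, M. Sawhney and M. Simkin, Threshold for Steiner triple systems, *Geometric and Functional Analysis* 33 (2023).
17. J. Spencer, Asymptotic packing via a branching process, *Random Structures & Algorithms* 7 (1995).
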